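\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}

\newcommand{\R}{\mathbb{R}}
\newcommand{\En}{\mathcal{E}_\theta}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{A short proof of the fractional Poincar\'e inequality with the
Bourgain--Brezis--Mironescu factor in metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kline, Lahti, Li, and Zhou proved that a complete doubling metric measure space
with a $(1,1)$-Poincar\'e inequality satisfies a fractional Poincar\'e
inequality of order $0<\theta<1$ whose constant carries the factor $(1-\theta)$.
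We give a short, self-contained proof of their theorem, including the endpoint
exponent and the version without dilation in geodesic spaces. The main step is to
apply the $(1,1)$-Poincar\'e inequality to a truncated distance function from the
points near which a given set occupies more than half of the measure. Apart from
the hypotheses, the only facts about metric spaces that we use are the Lebesgue
density theorem and the $5$-covering lemma. Completeness is not needed.
\end{abstract}

\tableofcontents

\section{Introduction}

On a cube $K\subset\R^n$, $n\ge2$, the classical Sobolev--Poincar\'e inequality
bounds the oscillation of a function in $L^{n/(n-1)}(K)$ by the $L^1$-norm of its
gradient. Its geometric form is the relative isoperimetric inequality, and one
passes from sets to functions by integrating over level sets, as in the work of
Federer and Fleming \cite{FF60} and Maz'ya \cite{Ma60}. Bourgain, Brezis, and
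Mironescu \cite{BBM02} found the fractional counterpart
\begin{equation}\label{eq:BBM}
\left(\fint_K|u-u_K|^{\frac{n}{n-\theta}}\,dx\right)^{\frac{n-\theta}{n}}
\le C(n)(1-\theta)\diam(K)^\theta
\fint_K\int_K\frac{|u(x)-u(y)|}{|x-y|^{n+\theta}}\,dy\,dx
\end{equation}
for $0<\theta<1$. The factor $(1-\theta)$ compensates exactly for the growth of
the double integral as $\theta\to1^-$ \cite{BBM01}, so that the classical
inequality is a limiting case of \eqref{eq:BBM}. A geometric proof of
\eqref{eq:BBM} was given by Myyryl\"ainen, P\'erez, and Weigt \cite{MPW24}. For
related boxing inequalities and for Euclidean John domains, see
\cite{PS20,HLLW26}.

In a metric measure space, fractional Poincar\'e inequalities without the factor
$(1-\theta)$ need only conditions on the growth of the measure \cite{DLV23}.
Kline, Lahti, Li, and Zhou \cite{KLLZ} showed that in a complete doubling space,
this factor is present precisely when the space supports a $(1,1)$-Poincar\'e
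inequality. Our purpose is to give a short proof of their main result,
\cite[Theorem~1.1]{KLLZ}, together with its geodesic refinement,
\cite[Theorem~4.1]{KLLZ}. The terminology is recalled in
Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:main}
Let $(X,d,\mu)$ be a doubling metric measure space that supports the
$(1,1)$-Poincar\'e inequality \eqref{eq:PI} with dilation $\lambda$. Let $Q>1$ be
the exponent in \eqref{eq:mass}, and let $\tau=2\lambda+2$. There is a constant
$C$, depending only on the doubling and Poincar\'e constants, such that
\begin{equation}\label{eq:main}
\left(\fint_B|u-u_B|^q\,d\mu\right)^{1/q}
\le C(1-\theta)r^\theta\fint_{\tau B}\int_{\tau B}
\frac{|u(x)-u(y)|}{d(x,y)^\theta\mu(B(x,d(x,y)))}\,d\mu(y)\,d\mu(x)
\end{equation}
whenever $0<\theta<1$, $1\le q\le Q/(Q-\theta)$, $B$ is a ball of radius $r$, and
$u\in L^1_\loc(X)$. If $X$ is geodesic, then \eqref{eq:main} also holds with
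$\tau=1$.
\end{theorem}

The proof in \cite{KLLZ}, which adapts that of \cite{MPW24}, rests on a nonlocal
isoperimetric inequality at a single scale, \cite[Lemma~3.3]{KLLZ}. To reach it,
one changes to a geodesic metric, makes a Calder\'on--Zygmund decomposition,
selects small balls along the boundary of the set, and compares averages over
neighboring annuli. These steps rely on annular decay, on perimeter bounds for
balls, and on the relative isoperimetric inequality.

We replace this construction by one test function. Given a set $E$ and a scale
$\rho$, let $F$ consist of the points $z$ for which $E$ fills more than half of
$B(z,\rho)$, and put $v=(1-\dist(\cdot,F)/\rho)_+$. If very little of
$B(x,3\rho)$ lies on the opposite side of $E$ from $x$, then $v$ is identically
equal to $\chi_E(x)$ near $x$. So the nonlocal energy of $E$ at this scale bounds
both $|\chi_E-v|$ and an upper gradient of $v$, pointwise. The Poincar\'e
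inequality for $v$ is then the single-scale estimate that we need
(Lemma~\ref{lem:scale}), and an explicit integral over the scales produces
$(1-\theta)$. A covering argument gives the endpoint exponent. None of the tools
listed in the previous paragraph is used, nor are partitions of unity or any
self-improvement theorem for the Poincar\'e inequality.

Several of the ideas have earlier sources. Sorting small cubes or balls by the
density of $E$, and obtaining $(1-\theta)$ by summing over scales, both occur in
\cite{MPW24,KLLZ}; see \cite{DLTYY} for an abstract treatment of such
self-improvement. Poincar\'e inequalities at a positive scale are known from
discretization \cite{CS95,GL14}. The closest relative of Lemma~\ref{lem:scale} is
the macroscopic Poincar\'e inequality of Hyt\"onen and Korte
\cite[Theorem~3.4]{HyKo}, which applies to general functions; see \cite{BPY26} for
a version for energy forms, proved with partitions of unity. Our covering step is
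the boxing argument of Gustin \cite{Gu60}, as used in \cite{KKST08,PS20}. A
version of it appears in \cite[Section~6]{KLLZ}, where its input is deduced from
the main theorem. Chains of balls along geodesics are a standard device
\cite{HaKo00}. What we add is the distance function proof of
Lemma~\ref{lem:scale}, and the observation that this lemma suffices for all of
Theorem~\ref{thm:main}.

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:iso} contains the
single-scale estimate and its integrated form, and Section~\ref{sec:FPI} contains
the proof of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Doubling measures}

Balls are open and come with a specified center and radius, and
$aB(x,r):=B(x,ar)$. The measure $\mu$ is Borel regular and \emph{doubling}:
\[
0<\mu(B(x,2r))\le C_\mu\,\mu(B(x,r))<\infty\qquad\text{for all }x\in X,\ r>0.
\]
Iteration gives $Q>1$ and $C_Q\ge1$, depending only on $C_\mu$, such that
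\begin{equation}\label{eq:mass}
\left(\frac sr\right)^Q\le C_Q\,\frac{\mu(B(y,s))}{\mu(B(x,r))}
\qquad\text{for }y\in B(x,r),\ 0<s\le r.
\end{equation}
This is the exponent called $Q_d$ in \cite{KLLZ}. Any other $Q>1$ for which
\eqref{eq:mass} holds may be used as well, and the constant in
Theorem~\ref{thm:main} then also depends on the corresponding $C_Q$.

We quote two textbook results \cite[Theorems~1.8 and~1.2]{He01}. By the
\emph{Lebesgue density theorem}, almost every point $x$ of a measurable set $E$ is
a density point, that is, $\mu(B(x,s)\setminus E)/\mu(B(x,s))\to0$ as $s\to0$. By
the \emph{$5$-covering lemma}, a family of balls with bounded radii has a pairwise
disjoint subfamily $\{B_i\}$ such that the balls $5B_i$ cover the union of the
whole family. The subfamily is countable, because balls have positive and finite
measure.

We write $u_B=\fint_Bu\,d\mu$ for the mean value, and $L^1_\loc(X)$ for the
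real-valued functions that are integrable on balls. When $X$ is complete, this is
the usual notion of local integrability. The space is \emph{geodesic} if any two
points $x,y$ are joined by a curve of length $d(x,y)$.

\subsection{Upper gradients and the Poincar\'e inequality}

A Borel function $g\ge0$ is an \emph{upper gradient} of $v\colon X\to\R$ if
$|v(x)-v(y)|\le\int_\gamma g\,ds$ for every rectifiable curve $\gamma$ with
endpoints $x$ and $y$. We assume the \emph{$(1,1)$-Poincar\'e inequality}: there
are $C_P,\lambda\ge1$ such that
\begin{equation}\label{eq:PI}
\fint_D|v-v_D|\,d\mu\le C_P\,s\fint_{\lambda D}g\,d\mu
\end{equation}
for each ball $D$ of radius $s$, each $v\in L^1_\loc(X)$, and each upper gradient
$g$ of $v$.

If $v$ is $L$-Lipschitz and is locally constant on an open set $U$, then
$L\chi_{X\setminus U}$ is an upper gradient of $v$. Indeed, if $\gamma$ is
parametrized by arc length, then $v\circ\gamma$ is $L$-Lipschitz and its
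derivative vanishes on $\gamma^{-1}(U)$.

The notation $a\lesssim b$ means $a\le Cb$, where $C$ depends only on $C_\mu$,
$C_Q$, $C_P$, and $\lambda$. In particular, $C$ never depends on $\theta$.

\subsection{Fractional energy}

Put $V(x,y):=\mu(B(x,d(x,y)))$. For $0<\theta<1$ and an open set $\Omega$, define
\[
\En(u,\Omega):=\int_\Omega\int_\Omega
\frac{|u(x)-u(y)|}{d(x,y)^\theta V(x,y)}\,d\mu(y)\,d\mu(x).
\]
Here and below, such integrands are taken to be zero when $x=y$. They are product
measurable, since $X$ is separable and $V$ is lower semicontinuous. For a set $E$,
the quantity $\En(\chi_E,\Omega)$ is comparable to the fractional perimeter
$P_\theta(E,\Omega)$ of \cite{KLLZ}.

\section{Nonlocal relative isoperimetric inequalities}\label{sec:iso}

In this section, $E\subset X$ is a measurable set and $D$ is a ball of radius $s$.
We write
\[
M:=\min\{\mu(D\cap E),\,\mu(D\setminus E)\},\qquad
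h_t(x):=\int_{B(x,t)}\frac{|\chi_E(x)-\chi_E(y)|}{V(x,y)}\,d\mu(y).
\]
The following lemma is the only place where the Poincar\'e inequality is used.

\begin{lemma}\label{lem:scale}
For every $0<t\le s$,
\[
\frac ts\,M\lesssim\int_{\lambda D}h_t\,d\mu.
\]
\end{lemma}

\begin{proof}
Let $\rho:=t/3$ and $c:=1/(2C_\mu^3)$, and define
\[
F:=\left\{z\in X:\mu(B(z,\rho)\cap E)>\tfrac12\mu(B(z,\rho))\right\},\qquad
v(x):=\left(1-\frac{\dist(x,F)}{\rho}\right)_+,
\]
with $v:=0$ if $F$ is empty. Then $0\le v\le1$, and $v$ is $(1/\rho)$-Lipschitz.

\medskip
\noindent\emph{Claim:} If $h_t(x)<c$, then $v$ is identically equal to
$\chi_E(x)$ on $B(x,\rho)$.

\medskip
\noindent\emph{Proof of claim:} Let $z\in B(x,2\rho)$, so that
$B(z,\rho)\subset B(x,t)\subset B(z,8\rho)$. Since $V(x,y)\le\mu(B(x,t))$ for
$y\in B(x,t)$, we have
\[
\mu\big(\{y\in B(z,\rho):\chi_E(y)\ne\chi_E(x)\}\big)
\le h_t(x)\,\mu(B(x,t))<\tfrac12\mu(B(z,\rho)).
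\]
Thus $B(x,2\rho)$ is contained in $F$ if $x\in E$, and is disjoint from $F$ if
$x\notin E$. On $B(x,\rho)$, this gives $v=1$ in the first case and $v=0$ in the
second, as claimed.

\medskip
Let $U$ be the open set of points near which $v$ is constant. Then
$g:=\rho^{-1}\chi_{X\setminus U}$ is an upper gradient of $v$. The functions
$|\chi_E-v|$ and $\rho g$ are at most $1$, and by the claim both vanish where
$h_t<c$. Hence
\[
|\chi_E-v|\le h_t/c\qquad\text{and}\qquad g\le 3h_t/(ct)\qquad\text{on }X.
\]
Using $0\le v_D\le1$ and then \eqref{eq:PI}, we conclude that
\begin{align*}
M&\le(1-v_D)\,\mu(D\cap E)+v_D\,\mu(D\setminus E)=\int_D|\chi_E-v_D|\,d\mu\\
&\le\int_D|\chi_E-v|\,d\mu+C_P\,s\int_{\lambda D}g\,d\mu
\le\frac{1+3C_P}{c}\,\frac st\int_{\lambda D}h_t\,d\mu.\qedhere
\end{align*}
\end{proof}

The factor $(1-\theta)$ now comes from integrating in $t$.

\begin{lemma}\label{lem:iso}
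For every $0<\theta<1$,
\[
\min\{\mu(D\cap E),\,\mu(D\setminus E)\}
\lesssim(1-\theta)s^\theta\,\En(\chi_E,(\lambda+1)D).
\]
\end{lemma}

\begin{proof}
For any $t>0$, Lemma~\ref{lem:scale} at the scale $\min\{t,s\}$ gives
\[
\min\{t/s,1\}\,M\lesssim\int_{\lambda D}\int_{B(x,s)}\chi_{\{d(x,y)<t\}}
\frac{|\chi_E(x)-\chi_E(y)|}{V(x,y)}\,d\mu(y)\,d\mu(x).
\]
Multiply by $\theta t^{-1-\theta}$ and integrate over $0<t<\infty$. We have
\[
\int_0^\infty\min\{t/s,1\}\,\frac{\theta\,dt}{t^{1+\theta}}
=\frac{1}{(1-\theta)s^\theta}
\qquad\text{and}\qquad
\int_{d(x,y)}^\infty\frac{\theta\,dt}{t^{1+\theta}}=\frac1{d(x,y)^\theta}.
\]
Since $B(x,s)\subset(\lambda+1)D$ for $x\in\lambda D$, the lemma follows from
Tonelli's theorem.
\end{proof}

\section{Proof of the fractional Poincar\'e inequality}\label{sec:FPI}

Fix $B=B(x_0,r)$ and $0<\theta<1$. By H\"older's inequality, it is enough to treat
$q=Q/(Q-\theta)$. Let $\sigma:=2\lambda+2$. We prove both assertions of
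Theorem~\ref{thm:main} at once, so either $\tau=\sigma$, or $X$ is geodesic and
$\tau=1$. Put
\[
D_0:=(\tau/\sigma)B\subset B.
\]
The two cases differ only in the following choice of balls.

\begin{lemma}\label{lem:chain}
For each $x\in B$ there are balls $D_k=B(x_k,s_k)$, $k\ge0$, beginning with the
ball $D_0$ above, such that $x_k\in B$, $s_k\to0$, and
\[
x\in\sigma D_k\subset\tau B,\qquad x_{k+1}\in D_k,\qquad s_k/2\le s_{k+1}\le s_k.
\]
\end{lemma}

\begin{proof}
If $\tau=\sigma$, take $D_k:=B(x,2^{-k}r)$ for $k\ge1$. Then
$\sigma D_k\subset B(x_0,r+\sigma r/2)\subset\tau B$, and the other properties are
clear.

If $X$ is geodesic and $\tau=1$, let $a_k:=(1-1/\sigma)^k$ and
$s_k:=a_kr/\sigma$. On a fixed geodesic from $x_0$ to $x$, let $x_k$ be the point
with $d(x_k,x)=a_kd(x_0,x)$. Then $d(x_k,x_{k+1})=a_kd(x_0,x)/\sigma<s_k$. The
ball $\sigma D_k=B(x_k,a_kr)$ contains $x$, and it lies in $B$ because
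$d(x_0,x_k)\le(1-a_k)r$.
\end{proof}

Next we raise the exponent in Lemma~\ref{lem:iso} from $1$ to $q$.

\begin{proposition}\label{prop:sets}
If $E\subset X$ is measurable and $\mu(D_0\cap E)\le\mu(D_0)/2$, then
\[
\left(\frac{\mu(B\cap E)}{\mu(B)}\right)^{1/q}
\lesssim(1-\theta)r^\theta\,\frac{\En(\chi_E,\tau B)}{\mu(B)}.
\]
\end{proposition}

\begin{proof}
Let $x\in B\cap E$ be a density point of $E$, and let $D_k$ be the balls from
Lemma~\ref{lem:chain}. Since $D_k\subset B(x,2\sigma s_k)\subset3\sigma D_k$,
doubling shows that $\mu(D_k\setminus E)/\mu(D_k)\to0$. By the hypothesis on
$D_0$, there is therefore an index $k\ge0$ with
\[
\mu(D_k\setminus E)\ge\tfrac12\mu(D_k)\qquad\text{and}\qquad
\mu(D_{k+1}\cap E)>\tfrac12\mu(D_{k+1}).
\]
We have $D_{k+1}\subset2D_k\subset6D_{k+1}$. Hence doubling and
Lemma~\ref{lem:iso}, applied to the ball $2D_k$, give
\[
\mu(D_k)\lesssim\min\{\mu(2D_k\cap E),\,\mu(2D_k\setminus E)\}
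\lesssim(1-\theta)s_k^\theta\,\En(\chi_E,\sigma D_k).
\]
As $x_k\in B$ and $s_k\le r$, it follows from \eqref{eq:mass} that
$s_k^\theta\le C_Qr^\theta(\mu(D_k)/\mu(B))^{\theta/Q}$. Recall that
$1-\theta/Q=1/q$. Thus the ball $B_x:=\sigma D_k$ satisfies
$x\in B_x\subset\tau B$ and
\begin{equation}\label{eq:oneball}
\left(\frac{\mu(5B_x)}{\mu(B)}\right)^{1/q}
\lesssim\left(\frac{\mu(D_k)}{\mu(B)}\right)^{1-\theta/Q}
\lesssim(1-\theta)r^\theta\,\frac{\En(\chi_E,B_x)}{\mu(B)}.
\end{equation}

The balls $B_x$ have radii at most $\sigma r$. By the $5$-covering lemma, we can
select pairwise disjoint balls $B_i$ among them so that the balls $5B_i$ cover
almost all of $B\cap E$. Since $a\mapsto a^{1/q}$ is subadditive,
\eqref{eq:oneball} yields
\[
\left(\frac{\mu(B\cap E)}{\mu(B)}\right)^{1/q}
\le\sum_i\left(\frac{\mu(5B_i)}{\mu(B)}\right)^{1/q}
\lesssim\frac{(1-\theta)r^\theta}{\mu(B)}\sum_i\En(\chi_E,B_i).
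\]
The last sum is at most $\En(\chi_E,\tau B)$, because the $B_i$ are disjoint
subsets of $\tau B$.
\end{proof}

It remains to pass from sets to functions. We use the usual integration over level
sets, in the nonlocal form that goes back to Visintin \cite{Vi91}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m$ be a median of $u$ on $D_0$, so that each of $\{u>m\}$ and $\{u<m\}$
occupies at most half of the measure of $D_0$. Define $E_\ell:=\{u>\ell\}$ for
$\ell\ge m$, and $E_\ell:=\{u\le\ell\}$ for $\ell<m$. Then
Proposition~\ref{prop:sets} applies to every $E_\ell$, and for all $x,y\in X$,
\[
|u(x)-m|=\int_\R\chi_{E_\ell}(x)\,d\ell,\qquad
|u(x)-u(y)|=\int_\R|\chi_{E_\ell}(x)-\chi_{E_\ell}(y)|\,d\ell.
\]
We use the first identity with Minkowski's integral inequality, and the second
with Tonelli's theorem, to obtain
\begin{align*}
\left(\fint_B|u-u_B|^q\,d\mu\right)^{1/q}
&\le2\left(\fint_B|u-m|^q\,d\mu\right)^{1/q}
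\le2\int_\R\left(\frac{\mu(B\cap E_\ell)}{\mu(B)}\right)^{1/q}d\ell\\
&\lesssim\frac{(1-\theta)r^\theta}{\mu(B)}\int_\R\En(\chi_{E_\ell},\tau B)\,d\ell
=(1-\theta)r^\theta\,\frac{\En(u,\tau B)}{\mu(B)}.
\end{align*}
Since $\mu(\tau B)\lesssim\mu(B)$, this is \eqref{eq:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BPY26} F. Baudoin, A. Pinamonti, and M. Yang,
\emph{Macroscopic Poincar\'e inequalities and weak-type characterizations of
$p$-energy forms}, arXiv:2610.29789.

\bibitem{BBM01} J. Bourgain, H. Brezis, and P. Mironescu,
\emph{Another look at Sobolev spaces}, in: Optimal Control and Partial
Differential Equations, IOS, Amsterdam, 2001, 439--455.

\bibitem{BBM02} J. Bourgain, H. Brezis, and P. Mironescu,
\emph{Limiting embedding theorems for $W^{s,p}$ when $s\uparrow1$ and
applications}, J. Anal. Math. 87 (2002), 77--101.

\bibitem{CS95} T. Coulhon and L. Saloff-Coste,
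\emph{Vari\'et\'es riemanniennes isom\'etriques \`a l'infini},
Rev. Mat. Iberoamericana 11 (1995), 687--726.

\bibitem{DLTYY} O. Dom\'{\i}nguez, Y. Li, S. Tikhonov, D. Yang, and W. Yuan,
\emph{A unified approach to self-improving property via $K$-functionals},
arXiv:2309.02597.

\bibitem{DLV23} B. Dyda, J. Lehrb\"ack, and A. V. V\"ah\"akangas,
\emph{Fractional Poincar\'e and localized Hardy inequalities on metric spaces},
Adv. Calc. Var. 16 (2023), 867--884.

\bibitem{FF60} H. Federer and W. H. Fleming,
\emph{Normal and integral currents}, Ann. of Math. (2) 72 (1960), 458--520.

\bibitem{GL14} J. T. Gill and M. Lopez,
\emph{Discrete approximations of metric measure spaces of controlled geometry},
arXiv:1408.2132.

\bibitem{Gu60} W. Gustin,
\emph{Boxing inequalities}, J. Math. Mech. 9 (1960), 229--239.

\bibitem{HaKo00} P. Haj{\l}asz and P. Koskela,
\emph{Sobolev met Poincar\'e}, Mem. Amer. Math. Soc. 145 (2000), no. 688.

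\bibitem{He01} J. Heinonen,
\emph{Lectures on Analysis on Metric Spaces}, Springer, New York, 2001.

\bibitem{HLLW26} M. Huang, P. Lahti, J. Li, and Z. Wang,
\emph{Boxing inequalities for relative fractional perimeter and fractional
Poincar\'e-type inequalities on John domains with the BBM factor},
arXiv:2604.21506.

\bibitem{HyKo} T. Hyt\"onen and R. Korte,
\emph{Characterisations of Sobolev spaces and constant functions over metric
spaces}, preprint, 2025.

\bibitem{KKST08} J. Kinnunen, R. Korte, N. Shanmugalingam, and H. Tuominen,
\emph{Lebesgue points and capacities via the boxing inequality in metric spaces},
Indiana Univ. Math. J. 57 (2008), 401--430.

\bibitem{KLLZ} J. Kline, P. Lahti, J. Li, and X. Zhou,
\emph{Geometric inequalities related to fractional perimeter: fractional
Poincar\'e, isoperimetric, and boxing inequalities in metric measure spaces},
arXiv:2511.04187.

\bibitem{Ma60} V. G. Maz'ya,
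\emph{Classes of domains and imbedding theorems for function spaces},
Soviet Math. Dokl. 1 (1960), 882--885.

\bibitem{MPW24} K. Myyryl\"ainen, C. P\'erez, and J. Weigt,
\emph{Weighted fractional Poincar\'e inequalities via isoperimetric
inequalities}, Calc. Var. Partial Differential Equations 63 (2024).

\bibitem{PS20} A. C. Ponce and D. Spector,
\emph{A boxing inequality for the fractional perimeter},
Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 20 (2020), 107--141.

\bibitem{Vi91} A. Visintin,
\emph{Generalized coarea formula and fractal sets},
Japan J. Indust. Appl. Math. 8 (1991), 175--201.

\end{thebibliography}

\end{document}
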